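\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\title{Steady Multiple Vortices with Arbitrary Profiles\\ for the Vortex-wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct steady solutions of the vortex-wave system in a planar bounded domain near every stable critical set of the Kirchhoff-Routh function. Each vortex may be a point vortex, a rearrangement of an arbitrary integrable function of one sign, or a point vortex embedded in such a function. The admissible size of the vortices does not depend on these choices. The solutions correspond to the critical points of a fourth order perturbation of the Kirchhoff-Routh function, and an example shows that the stability assumption cannot be omitted.
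\end{abstract}

\section{Introduction}

The vorticity $\omega$ of a planar ideal fluid is carried by the velocity field that it generates:
\begin{equation}\label{euler}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=J\nabla(-\Delta)^{-1}\omega,\qquad J(a,b)=(b,-a).
\end{equation}
Replacing $\omega$ by finitely many Dirac masses and discarding their self-induced velocities gives the point vortex model, whose Hamiltonian is the Kirchhoff-Routh function $\K$. Keeping both Dirac masses and a distributed background vorticity gives the vortex-wave system of Marchioro and Pulvirenti \cite{MP}. Steady vortices can concentrate only at critical points of $\K$ (see \cite{WZ}), and the desingularization problem asks for a converse.

For the Euler equation there are two groups of results. The first maximizes the energy, following Turkington \cite{T} and Burton \cite{B}. It allows the distribution function of the vorticity to be prescribed, but it reaches only minimum points of $\K$. Elcrat and Miller \cite{EM} and Wang \cite{W} treat isolated local minima. In \cite{W} the profiles are arbitrary, subject to an $L^\infty$ bound of order $\ep^{-2}$, where $\ep$ is the size of the vortices. The second group is perturbative. It reaches saddle points, but for special profiles. Patches at non-degenerate critical points were obtained by Wan \cite{Wan} and by Cao, Peng and Yan \cite{CPY}, and their local uniqueness was proved in \cite{CGPY}. Cao, Liu and Wei \cite{CLW} treat power nonlinearities at $C^1$-stable critical points. Long, Wang and Zeng \cite{LWZ} construct patches and certain Lipschitz vortices of unrelated sizes at non-degenerate critical points.

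For the vortex-wave system, Cao and Wang \cite{CW,CW2} used energy maximization. The main theorem of \cite{CW} gives, near a strict local minimum point of $\K$, a steady solution made of patches of one common large amplitude and of point vortices lying away from the patches.

The aim of this paper is to remove the restrictions on the critical point and on the profile at the same time. We work near any stable critical set of $\K$. The $j$-th vortex is an atom plus a rearrangement of any integrable function of the same sign, and either part may be absent. The only smallness condition is that each support has area at most $\pi\ep^2$, and the threshold for $\ep$ is \emph{the same for all profiles}. Thus the vorticity may be unbounded, may live on infinitely many scales, and may surround a point vortex. To our knowledge this is new also for the Euler equation, where already the existence at a saddle point for a general bounded profile does not seem to be known.

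Our method is to write each vortex as a superposition of nested patches and to require that every boundary be a streamline. This point of view is borrowed from the classical theory of stratified figures of equilibrium (see \cite{Li}), and for a single patch it is close to that of \cite{Wan,LWZ}. The Fourier modes $|n|\ge2$ of the boundaries satisfy a contraction estimate which does not depend on the profile. The first mode, which describes the displacement of the layers relative to each other, has no such estimate. The main new step is Lemma \ref{first}, which solves for this mode on all scales at once, using only that the forces between two layers are equal and opposite.

The construction is an exact finite dimensional reduction, so it also gives uniqueness and non-existence results. For general profiles these hold among nearly circular solutions, and for patches they hold in the whole class considered in \cite{CW}. We do not discuss stability under the evolution.

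Section 2 contains the definitions and the statements. In Section 3 we study one vortex in a weak external field. Section 4 proves the reduction and the existence theorem, and Section 5 deals with patches.

\section{Main results}

\subsection{Notations}

We identify $\mathbb R^2$ with $\mathbb C$, write $x\cdot y$ for the real inner product, and put $B_r=B_r(0)$ and $\T=\mathbb R/2\pi\mathbb Z$. The symbol $\|\cdot\|$ denotes the supremum norm. Let $D$ be a smooth bounded domain, with Dirichlet Green's function
\[
G(x,y)=\Gamma(x-y)-h(x,y),\qquad \Gamma(x)=-\tfrac1{2\pi}\ln|x|.
\]
Fix $k\ge1$ and $\kappa_1,\dots,\kappa_k\ne0$. On $\mathcal F=\{z\in D^k: z_i\ne z_j\text{ for }i\ne j\}$ the Kirchhoff-Routh function is
\[
\K(z)=-\sum_{i\ne j}\kappa_i\kappa_jG(z_i,z_j)+\sum_j\kappa_j^2h(z_j,z_j).
\]

A \emph{profile} is a Borel probability measure $\mu$ on $[0,1]$. It represents the radial measure
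\begin{equation}\label{profile}
\mu(\{0\})\delta_0+\rho_\mu\,dx,\qquad \rho_\mu(x)=\int_{(|x|,1]}\frac{d\mu(r)}{\pi r^2}.
\end{equation}
By the layer cake formula, every probability measure on $\overline{B_1}$ that consists of an atom at $0$ and a radial nonincreasing function has this form. A point vortex is $\mu=\delta_0$, and a patch is $\mu=\delta_r$ with $r>0$.

For $a\in C(\T)$ with mean zero and $\|a\|\le1/10$, put $y_a(\theta)=\sqrt{1+2a(\theta)}\,e^{\ii\theta}$. The open set $A(a)$ enclosed by this curve has area $\pi$, and $B_{7/8}\subset A(a)\subset B_{9/8}$. Let $\sigma_{r,a}$ be the uniform probability measure on $rA(a)$, with $\sigma_{0,a}=\delta_0$.

Let $\mathcal X$ be the Banach space of bounded continuous real functions $u(r,\theta)$ on $(0,1]\times\T$ with mean zero in $\theta$. Given a profile $\mu$ and $u\in\mathcal X$ with $\|u\|\le1/10$, we write $u(r)=u(r,\cdot)$, $u(0)=0$ and
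\[
A_r=rA(u(r)),\qquad \sigma_r=\sigma_{r,u(r)},\qquad \sigma=\int\sigma_r\,d\mu(r),\qquad X=\int x\,d\sigma .
\]
Given $k$ profiles $\mu=(\mu_j)$, shapes $u=(u_j)$, a point $z\in\mathcal F$ and a small $\ep>0$, we attach an upper index $j$ to these objects and set
\begin{equation}\label{ansatz}
T_j(x)=z_j+\ep(x-X^j),\qquad \nu_j=(T_j)_\#\sigma^j,\qquad \omega_{z,u}=\sum_j\kappa_j\nu_j .
\end{equation}
Thus $z_j$ is the barycenter of the $j$-th vortex.

\subsection{Vortex-wave system in bounded domains}

Since a point vortex may lie inside an unbounded background vorticity, we use the symmetrized weak formulation of \eqref{euler}, due to Delort and Schochet \cite{De,Sc}, with the diagonal removed.

\begin{definition}
A finite signed measure $\omega$ with compact support in $D$ is a \emph{steady solution} if, for all $\xi\in C_c^\infty(D)$,
\begin{equation}\label{weak}
\frac12\iint_{x\ne y}J\nabla\Gamma(x-y)\cdot(\nabla\xi(x)-\nabla\xi(y))\,d\omega\, d\omega-\iint J\nabla_xh(x,y)\cdot\nabla\xi(x)\,d\omega\, d\omega=0 .
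\end{equation}
Its stream function is $\psi(x)=\int G(x,y)\,d\omega(y)$.
\end{definition}

\begin{remark}
Let $\omega=\omega_b+\sum_j\alpha_j\delta_{x_j}$ with $\omega_b\in L^\infty$ and $\alpha_j\neq0$. The left side of \eqref{weak} is then
\[
\int\omega_b\,J\nabla\psi\cdot\nabla\xi\,dx+\sum_j\alpha_j\,J\nabla\big(\psi-\alpha_j\Gamma(\cdot-x_j)\big)(x_j)\cdot\nabla\xi(x_j).
\]
For $\xi(x)=t\xi_0((x-x_j)/t)$ the first term is $O(t)$ as $t\to0$. Hence \eqref{weak} holds if and only if all these terms vanish separately, which is the definition of a steady weak solution in \cite{CW}.
\end{remark}

\begin{definition}\label{stable}
A nonempty compact set of critical points of $\K$ is \emph{stable} if, for each of its open neighborhoods $U\Subset\mathcal F$, every function sufficiently close to $\K$ in $W^{2,\infty}(U)$ has a critical point in $U$.
\end{definition}

Every $C^1$-stable critical point is stable. So are strict local minima and maxima, non-degenerate critical points, and isolated critical points with nonzero Brouwer degree or nontrivial Conley index \cite{Co}. If $k=1$, or if $k=2$ and $\kappa_1\kappa_2<0$, then $\K\to+\infty$ at $\partial\mathcal F$, and the set of global minimum points is stable in every domain.

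\subsection{Main results}

\begin{theorem}\label{main}
Let $U\Subset\mathcal F$ be an open neighborhood of a stable critical set of $\K$. There exist $\ep_0,\delta,C>0$, depending only on $D$, $(\kappa_j)$ and $U$, with the following property. Let $0<\ep<\ep_0$, and let $\gamma_j\ge0$ and $0\le f_j\in L^1(\mathbb R^2)$ satisfy
\[
\gamma_j+\int f_j=1,\qquad |\{f_j>0\}|\le\pi\ep^2,\qquad j=1,\dots,k.
\]
Then there is a steady solution $\omega=\sum_j\kappa_j(\gamma_j\delta_{x_j}+\tilde f_j)$ such that:
\begin{enumerate}
\item[(i)] $\tilde f_j$ is equimeasurable with $f_j$ and vanishes outside $B_{2\ep}(x_j)$. The barycenters $z_j$ of the vortices satisfy $z\in U$ and $|x_j-z_j|\le C\ep^3$.
\item[(ii)] In $B_\delta(x_j)$, the function $\sgn(\kappa_j)\psi$ is strictly decreasing along rays from $x_j$, and $\tilde f_j$ is a nondecreasing function of it.
\item[(iii)] For $0<r\le\ep$, the superlevel set of $\sgn(\kappa_j)\psi$ in $B_\delta(x_j)$ of area $\pi r^2$ has a $C^1$ boundary and lies between the two discs $B_{(1\pm C\ep^2)r}(x_j)$.
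\end{enumerate}
\end{theorem}

\begin{remark}
Take a strict local minimum point and shrink $U$ to it. Choose $\gamma_j=0$ and $f_j=\lambda|\kappa_j|^{-1}I_{B_{\ep_j}}$ with $\lambda\pi\ep_j^2=|\kappa_j|$ for $j\le p$, and $\gamma_j=1$ for $j>p$. This gives the main theorem of \cite{CW}. The levels that define the patches are positive, because $\sgn(\kappa_j)\psi\ge\frac{|\kappa_j|}{2\pi}\ln\frac1{4\ep}-C$ on $B_{2\ep}(x_j)$.
\end{remark}

Theorem \ref{main} follows from an exact reduction. Let $\eta_0\in(0,1/10]$ be the absolute constant fixed at the end of Section 3. A steady solution is called \emph{nearly circular}, for given $\ep$ and $\mu$, if it equals $\omega_{z,u}$ with $\|u_j\|\le\eta_0$ and $\psi$ is constant on each curve $T_j(\partial A^j_r)$, $0<r\le1$.

Two more quantities enter the statement. The first is the strain at $z_j$,
\[
\Sigma_j(z)=W_j''(z_j),\qquad W_j(x)=-\kappa_jh(x,z_j)+\sum_{i\ne j}\kappa_iG(x,z_i),
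\]
where $\zeta''=\partial_1^2\zeta-\ii\,\partial_1\partial_2\zeta$ for a harmonic function $\zeta$. The second is $\beta(\mu)=\int_{(0,1]} r^2v(r)\,d\mu(r)$, where $v$ is the bounded solution on $(0,1]$ of
\begin{equation}\label{clairaut}
v(r)\int\frac{r^2}{\max(r,s)^2}\,d\mu(s)-\frac12\int_{(0,1]}\frac{\min(r,s)^2}{\max(r,s)^2}\,v(s)\,d\mu(s)=r^2 .
\end{equation}
This equation is uniquely solvable by iteration, and $0\le v\le2$. For a patch $\beta(\delta_1)=2$, in agreement with the ellipses of Moore and Saffman \cite{MS}.

\begin{theorem}\label{reduction}
Let $U\Subset\mathcal F$ be open. There exist $\ep_0,C>0$, depending only on $D$, $(\kappa_j)$ and $U$, such that for $0<\ep<\ep_0$ and any profiles $\mu_1,\dots,\mu_k$ there is a function $\K_{\ep,\mu}$ on $U$ with the following properties.
\begin{enumerate}
\item[(i)] The map that sends a solution to its barycenters is a bijection from the nearly circular steady solutions with $z\in U$ onto the critical points of $\K_{\ep,\mu}$.
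\item[(ii)] $\|\K_{\ep,\mu}-\K\|_{W^{2,\infty}(U)}\le C\ep^4$.
\item[(iii)] $\big|\nabla\K_{\ep,\mu}-\nabla\big(\K-\frac\pi2\ep^4\sum_j\beta(\mu_j)|\Sigma_j|^2\big)\big|\le C\ep^5$ in $U$.
\end{enumerate}
In particular, near a non-degenerate critical point $\bar z$ of $\K$ there is, for small $\ep$ and all profiles, exactly one nearly circular steady solution, and $|z-\bar z|\le C\ep^4$.
\end{theorem}

Our last result concerns the class of solutions in \cite{CW}. Let $1\le p\le k$. A \emph{patch sequence at} $\bar z\in\mathcal F$ is a sequence of steady solutions
\[
\omega^\lambda=\sum_{j\le p}\sgn(\kappa_j)\lambda I_{P_j^\lambda}+\sum_{j>p}\kappa_j\delta_{x_j^\lambda},\qquad
P_j^\lambda=\{\sgn(\kappa_j)\psi^\lambda>c_j^\lambda\}\cap B_\delta(\bar z_j),
\]
with $\lambda\to\infty$ and $\delta>0$ fixed, such that $\lambda|P_j^\lambda|=|\kappa_j|$, $\operatorname{diam}P_j^\lambda=O(\lambda^{-1/2})$, and $P_j^\lambda$, $x_j^\lambda$ converge to $\bar z_j$.

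\begin{theorem}\label{patch}
\begin{enumerate}
\item[(i)] If $\bar z$ is a non-degenerate critical point of $\K$, any two patch sequences at $\bar z$ with the same values of $\lambda$ coincide for large $\lambda$.
\item[(ii)] For $k=p=1$ there are a simply connected domain with analytic boundary and an isolated critical point of $\K$ at which no patch sequence exists.
\end{enumerate}
\end{theorem}

\section{Fixed point problem}

In this section $\mu$ is one profile, $0<\eta\le1/10$, and all constants are absolute. For radii $r,s\ge0$, not both zero, we write $R=\max(r,s)$ and $t=\min(r,s)/R$. Put
\[
\Omega(r)=\int\frac{d\mu(s)}{R^2},\qquad M(r)=\mu([0,r]),\qquad r>0 .
\]
Then $\Omega$ is locally Lipschitz and nonincreasing, $\Omega'=-2M/r^3$ a.e., $M\le r^2\Omega$, and $\Omega\ge1$ on $(0,1]$.

We begin with the interaction of two layers. Let
\[
\phi_{s,b}(x)=-\int\ln|x-y|\,d\sigma_{s,b}(y),\qquad\text{so that}\quad\nabla\phi_{s,0}(x)=-\frac{x}{\max(|x|,s)^2},
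\]
and define
\[
F_{r,s}(a,b)=\int\nabla\phi_{s,b}\,d\sigma_{r,a},\qquad
S_{r,s}(a,b)=\phi_{s,b}(ry_a)-F_{r,s}(a,b)\cdot ry_a\quad(r>0).
\]
We regard $S_{r,s}$ as an element of $C(\T)$ modulo constants. Both maps vanish at $a=b=0$, and
\begin{equation}\label{anti}
F_{r,s}(a,b)=-F_{s,r}(b,a),\qquad \iint\frac{d\sigma_{r,a}(x)\,d\sigma_{s,b}(y)}{|x-y|}\le\frac CR .
\end{equation}
Polar coordinates give the variation formula
\begin{equation}\label{var}
D_a\Big(\int\zeta\,d\sigma_{r,a}\Big)\dot a=\frac1\pi\int_\T\zeta(ry_a(\theta))\,\dot a(\theta)\,d\theta .
\end{equation}

We call a family of maps $\Phi(a,b)$ \emph{almost linear} if $\Phi=L+\Phi^\sharp$, where $L$ is linear with norm at most $C$, $\Phi^\sharp(0,0)=0$, and for every $\eta$ the map $\Phi^\sharp$ is $C\sqrt\eta$-Lipschitz on $\{\|a\|,\|b\|\le\eta\}$. The constant must be uniform over the family. Let $Q$ be the projection onto the Fourier modes $|n|\ge2$, and let $K_t$ be the multiplier equal to $t^{|n|}/|n|$ on these modes and to zero on the others.

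\begin{lemma}\label{two}
The three families
\[
R\,F_{r,s},\qquad \frac{R^2}{r^2}\,S_{r,s}\quad(r>0),\qquad \frac{s^2}{r}\,(F_{r,s}-F_{0,s})\quad(0<r\le s)
\]
are almost linear. With $c_r=\frac r\pi\int_\T a\,e^{\ii\theta}d\theta$ and $c_s=\frac s\pi\int_\T b\,e^{\ii\theta}d\theta$, we have
\begin{equation}\label{lin}
F_{r,s}=\frac{c_s-c_r}{R^2}+F^\sharp_{r,s},\qquad QS_{r,s}=-\frac{r^2}{R^2}\,Qa+K_tb+QS^\sharp_{r,s}.
\end{equation}
Moreover, if $\|a\|,\|b\|\le\eta$ and $0<r/2\le|x|\le2r$, then
\begin{equation}\label{grad}
|\nabla\phi_{s,b}(x)-F_{r,s}-\nabla\phi_{s,0}(x)|\le C\sqrt\eta\,\frac r{R^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{anti} and \eqref{var}, for $r>0$,
\begin{equation}\label{ders}
\begin{gathered}
D_aF\,\dot a=\frac1\pi\int_\T\nabla\phi_{s,b}(ry_a)\,\dot a,\qquad
D_bF\,\dot b=-\frac1\pi\int_\T\nabla\phi_{r,a}(sy_b)\,\dot b,\\
D_a[\phi_{s,b}(ry_a)]\,\dot a=\nabla\phi_{s,b}(ry_a)\cdot\frac{ry_a\,\dot a}{1+2a},\\
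D_b[\phi_{s,b}(ry_a(\theta))]\,\dot b=-\frac1\pi\int_\T\ln|ry_a(\theta)-sy_b(\theta')|\,\dot b(\theta')\,d\theta'.
\end{gathered}
\end{equation}
Evaluating at $a=b=0$ and using $-\ln|re^{\ii\theta}-se^{\ii\theta'}|=-\ln R+\sum_{n\ge1}\frac{t^n}n\cos n(\theta-\theta')$, we obtain the linear parts in \eqref{lin}. The remaining assertions are invariant under dilations. By \eqref{anti}, the first family needs to be considered only for $s\le r$.

\emph{Case 1: $s\le4r$.} Normalize $r=1$. Since $|A(b)\triangle B_1|\le2\pi\eta$ and $\int_E|x-y|^{-1}dy\le2\sqrt{\pi|E|}$ for every measurable set $E$, we have
\begin{equation}\label{sq}
|\nabla\phi_{s,b}(x)-\nabla\phi_{s,0}(x)|\le C\sqrt\eta
\end{equation}
for all $x$ when $s\ge1/4$. When $s<1/4$ the same holds for $|x|\ge1/2$, because the kernel is then bounded. In these regions $\nabla\phi_{s,0}$ is uniformly bounded and Lipschitz. Hence the first three operators in \eqref{ders} are bounded and lie within $C\sqrt\eta$ of their values at $a=b=0$.

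For the fourth, let $d$ be the distance between $\theta$ and $\theta'$ in $\T$. The numbers $|y_a(\theta)-sy_b(\theta')|$ and $|e^{\ii\theta}-se^{\ii\theta'}|$ are both at least $d/C$, and they differ by at most $C\eta$. So their logarithms differ by at most $\ln(1+C\eta/d)\le C\sqrt{\eta/d}$, whose integral in $\theta'$ is at most $C\sqrt\eta$.

Varying $a$ and $b$ one at a time, we conclude that $F$ and $S$ are almost linear. For $1\le s\le4$ the third family is a bounded combination of two members of the first. Finally \eqref{grad} follows from \eqref{sq} and $|F|\le C\eta$.

\emph{Case 2: $s>4r>0$.} Normalize $s=1$. In $B_{3/4}$ the function
\[
H_b(x)=\phi_{1,b}(x)-\phi_{1,0}(x)=-\frac1\pi\int_\T\int_0^{b(\theta)}\ln\big|x-\sqrt{1+2\tau}\,e^{\ii\theta}\big|\,d\tau\,d\theta
\]
is smooth, and $b\mapsto H_b\in C^5(\overline{B_{1/2}})$ has bounded first and second derivatives. For $|y|\le2$ put
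\[
\Theta(y)=\frac{\phi_{1,b}(ry)-\phi_{1,b}(0)-r\nabla\phi_{1,b}(0)\cdot y}{r^2}=-\frac{|y|^2}2+\int_0^1(1-\tau)D^2H_b(\tau ry)[y,y]\,d\tau .
\]
Then $b\mapsto\Theta\in C^3(\overline{B_2})$ has first and second derivatives bounded uniformly in $r$, and
\[
\frac{F_{r,1}-F_{0,1}}r=\int\nabla\Theta\,d\sigma_{1,a},\qquad
\frac{S_{r,1}}{r^2}=\Theta(y_a)-\Big(\int\nabla\Theta\,d\sigma_{1,a}\Big)\cdot y_a .
\]
Both right sides have uniformly bounded first and second derivatives in $(a,b)$, so they are almost linear. Also
\[
\nabla\phi_{1,b}(ry)-F_{r,1}=r\Big(\nabla\Theta(y)-\int\nabla\Theta\,d\sigma_{1,a}\Big)=-ry+O(\eta r),
\]
which is \eqref{grad}.
\end{proof}

The next two lemmas invert the linear parts.

\begin{lemma}\label{high}
On $Q\mathcal X$ define $\mathcal Tw(r)=\frac1{r^2\Omega(r)}\int K_tw(s)\,d\mu(s)$. Then $I-\mathcal T$ is invertible, and its inverse has norm at most $C$.
\end{lemma}

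\begin{proof}
We have $\|K_tb\|_{L^2}\le\frac12t^2\|b\|_{L^2}$ and $\|K_tb\|\le Ct^2\|b\|_{L^2}$. Since $t\le r/R$, also $\int t^2d\mu(s)\le r^2\Omega(r)$. Thus $\mathcal T$ contracts the norm $\sup_r\|w(r)\|_{L^2}$ by the factor $1/2$, and $\|\mathcal T^mw\|\le C2^{-m}\|w\|$. The Neumann series converges.
\end{proof}

\begin{lemma}\label{first}
Let $n:[0,1]^2\setminus\{(0,0)\}\to\mathbb C$ be continuous, with $n(r,s)=-n(s,r)$ and
\begin{equation}\label{nb}
|n(r,s)|\le\frac NR,\qquad |n(r,s)-n(0,s)|\le\frac{Nr}{s^2}\quad\text{for }r\le s .
\end{equation}
Then there is exactly one continuous $c:[0,1]\to\mathbb C$ such that $c_0=0$ and
\begin{equation}\label{ceq}
\int\frac{c_r-c_s}{R^2}\,d\mu(s)=\int n(r,s)\,d\mu(s),\qquad0<r\le1 .
\end{equation}
It satisfies $|c_r|\le16Nr$.
\end{lemma}

\begin{proof}
\emph{Step 1: the estimate.} Let $c$ be a solution. Write $g(r)$ for the right side of \eqref{ceq} and $P(r)=\int c_sR^{-2}d\mu(s)$, so that $c-g/\Omega=P/\Omega$. The function $P$ is locally Lipschitz on $(0,1]$, with $P'=-2r^{-3}\int_{[0,r]}c\,d\mu$ a.e. Therefore
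\begin{equation}\label{ode}
\Big(c-\frac g\Omega\Big)'=-\frac{2Z}{r^3\Omega^2},\qquad
Z(r)=\Omega\int_{[0,r]}c\,d\mu-MP=\int_{[0,r]}\int_{(r,1]}\frac{c_{r'}-c_s}{s^2}\,d\mu(s)\,d\mu(r').
\end{equation}
Integrate \eqref{ceq} over $(r,1]$ with respect to $\mu$. By antisymmetry the square $(r,1]^2$ contributes nothing to either side, and we get
\begin{equation}\label{flux}
Z(r)=\int_{[0,r]}\int_{(r,1]}n(r',s)\,d\mu(s)\,d\mu(r').
\end{equation}

Fix $\varrho\in(0,1]$ and put $g_0=\int_{(\varrho,1]}n(0,s)\,d\mu(s)$. Let $\varrho/2\le r\le\varrho$. In $g(r)$ and in \eqref{flux} we use the first bound of \eqref{nb} for $s\le\varrho$ and the second for $s>\varrho$. This gives
\[
|g(r)-g_0|\le2N\varrho\,\Omega(\varrho),\qquad|Z(r)-M(r)g_0|\le2N\varrho\,\Omega(\varrho)M(r).
\]
Because $(1/\Omega)'=2M/(r^3\Omega^2)$, we may replace $g$ and $Z$ in the first equation of \eqref{ode} by $g-g_0$ and $Z-Mg_0$. Using $\Omega(\varrho)\le\Omega(r)$ and $M\le r^2\Omega$, we find on $[\varrho/2,\varrho]$
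\[
\Big|\frac{g-g_0}\Omega\Big|\le2N\varrho,\qquad\Big|\Big(c-\frac{g-g_0}\Omega\Big)'\Big|\le8N .
\]
Hence $|c_\varrho-c_{\varrho/2}|\le8N\varrho$. Summing over dyadic scales gives $|c_\varrho|\le16N\varrho$. The case $N=0$ gives uniqueness.

\emph{Step 2: existence.} Suppose first that $\mu$ is supported on a finite subset of $(0,1]$. At the atoms, \eqref{ceq} is a linear system which is symmetric in $L^2(\mu)$ and whose kernel consists of the constants. It is solvable because $\int g\,d\mu=0$. The formula $c=(P+g)/\Omega$ extends the solution continuously to $[0,1]$, and we subtract the constant $c_0$.

A general $\mu$ is a weak limit of such measures. The corresponding solutions satisfy $|c_r|\le16Nr$. They are equicontinuous on compact subsets of $(0,1]$, because $P$, $g$ and $\Omega$ are. A subsequence converges uniformly on $[0,1]$, and the limit solves \eqref{ceq}.
\end{proof}

Now let $q\in C^2(\overline{B_2})$ be an external stream function, and put $[q]=\sup_{B_2}|D^2q|$. For $u\in\mathcal X$ with $\|u\|\le1/10$ define
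\[
\phi(x)=-\int\ln|x-y|\,d\sigma(y),\qquad\ell=\int\nabla q\,d\sigma,\qquad\Psi(x)=\phi(x)+q(x)-\ell\cdot x .
\]
Away from the origin $\sigma$ has a locally bounded density. Thus $\Psi\in W^{1,1}(B_2)\cap C^1(B_2\setminus\{0\})$. We consider the problem
\begin{equation}\label{P}
\Psi\text{ is constant on }\partial A_r\text{ for every }r\in(0,1].
\end{equation}

\begin{lemma}\label{fixed}
There is a map $\mathcal M(u,q)\in\mathcal X$ such that \eqref{P} is equivalent to $u=\mathcal M(u,q)$. The map $\mathcal M(0,\cdot)$ is linear, and for $\|u\|,\|u'\|\le\eta$,
\begin{equation}\label{lip}
\|\mathcal M(u,q)-\mathcal M(u',q')\|\le C_0(\sqrt\eta+[q])\,\|u-u'\|+C_0[q-q'] .
\end{equation}
If $q=\frac12\re(\alpha x^2)$ with $\alpha\in\mathbb C$, then $\mathcal M(0,q)=\frac12v(r)\re(\alpha e^{2\ii\theta})$, where $v$ solves \eqref{clairaut}.
\end{lemma}

\begin{proof}
We evaluate $F_{r,s}$ and $S_{r,s}$ at $(u(r),u(s))$, and put
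\[
E(r)=\int\nabla q\,d\sigma_r,\qquad S_r^q=q(ry_{u(r)})-E(r)\cdot ry_{u(r)} .
\]
The quantities $r^{-1}(E(r)-E(0))$ and $r^{-2}S_r^q$ (the latter modulo constants) are linear in $q$ and vanish for affine $q$. By Taylor's formula and \eqref{var}, they are bounded by $C[q]$ and are $C[q]$-Lipschitz in $u$.

We claim that \eqref{P} is equivalent to the following two equations, for all $r\in(0,1]$:
\begin{equation}\label{E}
\int\big(F_{r,s}+E(r)-E(s)\big)\,d\mu(s)=0,\qquad Q\Big(\int S_{r,s}\,d\mu(s)+S_r^q\Big)=0 .
\end{equation}
The first equation says that $\int_{A_r}\nabla\Psi=0$. When it holds, the function to which $Q$ is applied in the second is $\Psi(ry_{u(r)})$, up to a constant. Recall that a function in $W^{1,1}(A_r)$ which is continuous near $\partial A_r$ and vanishes there belongs to $W^{1,1}_0(A_r)$, so its gradient has integral zero. Hence \eqref{P} implies \eqref{E}.

Conversely, \eqref{E} gives $\Psi=\tau+p\cdot x/|x|$ on $\partial A_r$ for some $\tau\in\mathbb R$ and $p\in\mathbb R^2$. By the same fact,
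\[
0=p\cdot\int_{A_r}\nabla\Psi=p\cdot\int_{A_r}\nabla\frac{p\cdot x}{|x|}=\int_{A_r}\frac{|p|^2|x|^2-(p\cdot x)^2}{|x|^3}\,dx .
\]
So $p=0$, and the claim follows.

Let $\tilde c$ be the solution given by Lemma \ref{first} for $n(r,s)=F^\sharp_{r,s}+E(r)-E(s)$. This kernel is continuous and antisymmetric, and it satisfies \eqref{nb} by Lemma \ref{two}. Define
\[
\mathcal M(u,q)=\frac{\tilde c_r}r\cdot e^{\ii\theta}+(I-\mathcal T)^{-1}\Big[\frac1{r^2\Omega(r)}\,Q\Big(\int S^\sharp_{r,s}\,d\mu(s)+S_r^q\Big)\Big].
\]
The first Fourier mode of $u(r)$ is $r^{-1}c_r\cdot e^{\ii\theta}$, with $c_r$ as in Lemma \ref{two}. By \eqref{lin}, the system \eqref{E} is therefore equivalent to $u=\mathcal M(u,q)$.

Let $N$ be a large absolute multiple of $(\sqrt\eta+[q])\|u-u'\|+[q-q']$. By Lemma \ref{two}, the difference of the kernels $n$ for $(u,q)$ and $(u',q')$ satisfies \eqref{nb} with this $N$. The difference of the expressions in square brackets is at most $N$, since $\int r^2R^{-2}d\mu(s)=r^2\Omega(r)\ge r^2$. Lemmas \ref{high} and \ref{first} now give \eqref{lip}.

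For $u=0$ the terms $F^\sharp$ and $S^\sharp$ vanish, so $\mathcal M(0,\cdot)$ is linear. For the quadratic $q$ in the statement we have $E=0$ and $S^q_r=\frac12r^2\re(\alpha e^{2\ii\theta})$, which leads to \eqref{clairaut}.
\end{proof}

\begin{lemma}\label{mono}
There is an absolute constant $\eta_1>0$ such that, if \eqref{P} holds and $\|u\|,[q]\le\eta_1$, then $x\cdot\nabla\Psi<0$ in $B_2\setminus\{0\}$. In that case the sets $A_r$ are the superlevel sets of $\Psi$ of area $\pi r^2$, and their boundaries are $C^1$. Moreover, the density of $\sigma-\mu(\{0\})\delta_0$ is equimeasurable with $\rho_\mu$ and is a nondecreasing function of $\Psi$.
\end{lemma}

\begin{proof}
Let $0<|x|<2$ and $r=\min(|x|,1)$. By the first equation of \eqref{E},
\[
\nabla\Psi(x)=\int\big(\nabla\phi_{s,u(s)}(x)-F_{r,s}\big)\,d\mu(s)+\nabla q(x)-E(r).
\]
Then \eqref{grad} gives $|\nabla\Psi(x)+\Omega(|x|)x|\le C(\sqrt{\eta_1}+\eta_1)\,r\Omega(r)\le\frac12|x|\Omega(|x|)$ for small $\eta_1$. So $\Psi$ decreases strictly along rays, and by \eqref{P} each $A_r$ is a superlevel set with $C^1$ boundary. As their areas increase with $r$, these sets are nested. On $\partial A_r$ the density equals $\int_{(r,1]}(\pi s^2)^{-1}d\mu(s)$, and it vanishes outside $A_1$. Comparing with \eqref{profile} finishes the proof.
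\end{proof}

We now fix $\eta_0\le\min(\eta_1,1/10)$ such that $C_0\sqrt{\eta_0}\le1/4$.

\section{Proofs of Theorems \ref{main} and \ref{reduction}}

In this section constants depend only on $D$, $(\kappa_j)$ and $U$, and $\ep$ is small in terms of these data. For $z\in U$ and $\|u\|=\max_j\|u_j\|\le\eta_0$, the field that acts on the $j$-th vortex in \eqref{ansatz} is
\[
V_j(x)=-\kappa_j\int h(x,y)\,d\nu_j(y)+\sum_{i\ne j}\kappa_i\int G(x,y)\,d\nu_i(y),\qquad q_j=\frac{2\pi}{\kappa_j}\,V_j\circ T_j .
\]
The function $V_j$ is harmonic, with bounded derivatives, in a disc of fixed radius around $z_j$. Let $\phi_j,\ell_j,\Psi_j$ be the objects of Section 3 for $(\mu_j,u_j,q_j)$. The stream function of $\omega_{z,u}$ satisfies
\begin{equation}\label{stream}
\psi\circ T_j=\frac{\kappa_j}{2\pi}\,(\Psi_j+\ell_j\cdot x)+\text{const}.
\end{equation}

\begin{lemma}\label{uz}
For each $z\in U$ there is exactly one $u=u(z)$ with $\|u\|\le\eta_0$ such that \eqref{P} holds for every $j$. It satisfies $\|u(z)\|\le C\ep^2$, and it is $C\ep^2$-Lipschitz in $z$.
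\end{lemma}

\begin{proof}
By \eqref{var}, $X^j$ and the derivatives of $V_j$ are Lipschitz functions of $(z,u)$. Since $D^2q_j=\frac{2\pi}{\kappa_j}\ep^2\,D^2V_j\circ T_j$, we have $[q_j]\le C\ep^2$, and $q_j$ is $C\ep^2$-Lipschitz in $(z,u)$ for the seminorm $[\,\cdot\,]$. By \eqref{lip}, the map $u\mapsto(\mathcal M(u_j,q_j))_j$ has Lipschitz constant at most $\frac14+C\ep^2\le\frac12$. It sends $0$ to a point of norm at most $C\ep^2$, and it is $C\ep^2$-Lipschitz in $z$. The contraction principle and Lemma \ref{fixed} give the result.
\end{proof}

\begin{lemma}\label{steady}
A pair $(z,u)$ with $z\in U$ defines a nearly circular steady solution if and only if $u=u(z)$ and $\ell_1=\dots=\ell_k=0$.
\end{lemma}

\begin{proof}
With $\xi_j=\xi\circ T_j$, the left side of \eqref{weak} equals
\begin{equation}\label{split}
\sum_j\frac{\kappa_j^2}{2\pi\ep^2}\Big(\mathcal B_j+\int J\nabla q_j\cdot\nabla\xi_j\,d\sigma^j\Big),
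\end{equation}
where
\[
\mathcal B_j=-\frac12\iint_{x\ne y}\frac{J(x-y)}{|x-y|^2}\cdot(\nabla\xi_j(x)-\nabla\xi_j(y))\,d\sigma^jd\sigma^j .
\]
Suppose that $\omega_{z,u}$ is a nearly circular steady solution. Take $\xi$ affine near the $j$-th vortex and zero near the others. Then every $\mathcal B_i$ vanishes, and we get $\ell_j=0$. By \eqref{stream}, \eqref{P} holds for all $j$, so $u=u(z)$.

Conversely, let $u=u(z)$. The term $\mathcal B_j$ does not change if $\xi_j$ is replaced by $\tilde\xi=\xi_j-\nabla\xi_j(0)\cdot x$. Since $|\nabla\tilde\xi(x)|\le C_\xi|x|$, the bound in \eqref{anti} shows that $|\nabla\tilde\xi(x)|/|x-y|$ is integrable for $\sigma^j\otimes\sigma^j$ on $\{x\ne y\}$. We can therefore undo the symmetrization:
\[
\mathcal B_j=\int_{(0,1]}\int J\nabla\phi_j\cdot\nabla\tilde\xi\,d\sigma^j_r\,d\mu_j(r).
\]
For $r>0$ we have $\int_{A_r^j}J\nabla\Psi_j\cdot\nabla\tilde\xi=0$, because $\Psi_j$ is constant on $\partial A_r^j$. Also $\nabla\tilde\xi(0)=0$ and $\int(\nabla q_j-\ell_j)\,d\sigma^j=0$. Hence
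\[
\mathcal B_j=-\int J(\nabla q_j-\ell_j)\cdot\nabla\tilde\xi\,d\sigma^j=-\int J(\nabla q_j-\ell_j)\cdot\nabla\xi_j\,d\sigma^j .
\]
So the $j$-th bracket in \eqref{split} equals $J\ell_j\cdot\int\nabla\xi_j\,d\sigma^j$. If all $\ell_j$ vanish, then $\omega_{z,u}$ is steady, and it is nearly circular by \eqref{stream}.
\end{proof}

We next show that the remaining equations $\ell_j=0$ are variational. Put
\[
I(z,u)=-\sum_{i\ne j}\kappa_i\kappa_j\iint G\,d\nu_i\,d\nu_j+\sum_j\kappa_j^2\iint h\,d\nu_j\,d\nu_j .
\]
The mean value property gives $I(z,0)=\K(z)$, and the symmetry of $G$ and $h$ gives
\begin{equation}\label{dzI}
\nabla_{z_j}I=-2\kappa_j\int\nabla V_j\,d\nu_j=-\frac{\kappa_j^2}{\pi\ep}\,\ell_j .
\end{equation}
The self-energy of a vortex may be infinite, so we renormalize it layer by layer. Let
\[
e_{r,s}(a,b)=\int\phi_{s,b}\,d\sigma_{r,a}-\int\phi_{s,0}\,d\sigma_{r,0}\quad\text{for }(r,s)\neq(0,0),\qquad e_{0,0}=0,
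\]
and define
\[
\Lambda(z,u)=I(z,u)-\sum_j\frac{\kappa_j^2}{2\pi}\iint e_{r,s}(u_j(r),u_j(s))\,d\mu_j(r)\,d\mu_j(s),\qquad\K_{\ep,\mu}(z)=\Lambda(z,u(z)).
\]

\begin{lemma}\label{energy}
$\Lambda$ is finite, $|\K_{\ep,\mu}-\K|\le C\ep^4$, and $\nabla\K_{\ep,\mu}(z)=(\nabla_zI)(z,u(z))$.
\end{lemma}

\begin{proof}
We have $e_{r,s}(a,b)=e_{s,r}(b,a)$. By \eqref{var}, $D_ae_{r,s}\,\dot a=\frac1\pi\int_\T\phi_{s,b}(ry_a)\,\dot a$, which is zero for $r=0$. Modulo constants $\phi_{s,b}(ry_a)=S_{r,s}+F_{r,s}\cdot ry_a$. By Lemma \ref{two} this is bounded and Lipschitz in $(a,b)$, uniformly in $r$ and $s$. Hence $\Lambda$ is finite and may be differentiated under the integral sign. The variation of $X^j$ in $T_j$ produces the term $-\ell_j\cdot x$ of $\Psi_j$, and we obtain
\[
D_u\Lambda(z,u)\,\dot u=-\sum_j\frac{\kappa_j^2}{\pi^2}\int_{(0,1]}\int_\T\Psi_j\big(ry_{u_j(r)}(\theta)\big)\,\dot u_j(r,\theta)\,d\theta\,d\mu_j(r).
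\]
This derivative is Lipschitz in $(z,u)$, and it vanishes at $u=u(z)$ by \eqref{P}. Consequently
\[
|\Lambda(z,u)-\Lambda(z,u(z))|\le C\|u-u(z)\|^2 .
\]
The choice $u=0$ gives $|\K_{\ep,\mu}-\K|\le C\ep^4$. Applying the same inequality at a nearby point $z'$ with $u=u(z)$ gives
\[
\K_{\ep,\mu}(z')-\K_{\ep,\mu}(z)=I(z',u(z))-I(z,u(z))+O(|z'-z|^2),
\]
which proves the formula for the gradient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Part (i) follows from Lemmas \ref{steady} and \ref{energy} and from \eqref{dzI}.

For (ii), let $\zeta$ be harmonic near $z_j$, with bounded derivatives, and put
\[
\tilde\zeta(y)=\zeta(z_j+y)-\zeta(z_j)-\nabla\zeta(z_j)\cdot y .
\]
Since $z_j$ is the barycenter of $\nu_j$,
\begin{equation}\label{mom}
\int\zeta\,d\nu_j-\zeta(z_j)=\int\tilde\zeta\big(\ep(x-X^j)\big)\,d\sigma^j(x).
\end{equation}
This vanishes at $u=0$, and by \eqref{var} it is $C\ep^2$-Lipschitz in $u$. Each of $\nabla_zI$ and $\nabla_z^2I$ is a finite sum of integrals, against $\nu_i\otimes\nu_j$, of functions that are harmonic in each variable. Applying \eqref{mom} in each variable, we see that $\nabla_zI-\nabla\K$ and $\nabla^2_zI-\nabla^2\K$ vanish at $u=0$ and are $C\ep^2$-Lipschitz in $u$. Together with Lemmas \ref{uz} and \ref{energy}, this gives (ii).

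For (iii), take $u=u(z)$ and $\alpha_j=2\pi\ep^2\Sigma_j(z)/\kappa_j$. Then $[q_j-\frac12\re(\alpha_jx^2)]\le C\ep^3$. Lemma \ref{fixed}, with $\eta=C\ep^2$, gives
\[
u_j=\tfrac12v_j(r)\re(\alpha_je^{2\ii\theta})+O(\ep^3),
\]
where $v_j$ solves \eqref{clairaut} for $\mu_j$. By \eqref{var} the complex second moment of $\nu_j$ is
\[
Y_j=\int(x-z_j)^2d\nu_j=\frac{\ep^2}\pi\iint r^2e^{2\ii\theta}u_j\,d\theta\,d\mu_j+O(\ep^6)=\frac{\pi\ep^4\beta(\mu_j)}{\kappa_j}\,\overline{\Sigma_j(z)}+O(\ep^5).
\]
Now $\tilde\zeta(y)-\frac12\re(\zeta''(z_j)y^2)$ is harmonic and vanishes to third order at $0$. So \eqref{mom} equals $\frac12\re(\zeta''(z_j)Y_j)+O(\ep^3\|u\|)$. Using this in each variable of $\nabla_zI$, we get
\[
\nabla_zI=\nabla\K-\sum_j\kappa_j\re(Y_j\nabla\Sigma_j)+O(\ep^5)=\nabla\K-\frac\pi2\ep^4\sum_j\beta(\mu_j)\nabla|\Sigma_j|^2+O(\ep^5).
\]

Finally, let $\bar z$ be non-degenerate. By (ii), the map $z\mapsto z-(\nabla^2\K(\bar z))^{-1}\nabla\K_{\ep,\mu}(z)$ is a contraction of a small fixed ball around $\bar z$, and it moves $\bar z$ by at most $C\ep^4$. This proves the last assertion.
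\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_j^*$ be the symmetric decreasing rearrangement of $f_j$. Choose $\mu_j$ such that $\mu_j(\{0\})=\gamma_j$ and $\rho_{\mu_j}(x)=\ep^2f_j^*(\ep x)$ a.e. By Theorem \ref{reduction}(ii) and Definition \ref{stable}, $\K_{\ep,\mu}$ has a critical point $z\in U$ once $\ep$ is below a threshold that does not depend on $\mu$. Then $\omega=\omega_{z,u(z)}$ is a steady solution.

Put $x_j=T_j(0)$, so that $|x_j-z_j|=\ep|X^j|\le C\ep^3$. Lemmas \ref{mono} and \ref{uz} and formula \eqref{stream} give (i), and they give (ii) and (iii) with $B_{2\ep}(x_j)$ in place of $B_\delta(x_j)$.

It remains to check the radial monotonicity for $2\ep\le|x-x_j|<\delta$. We have $x\cdot(x-y)/|x-y|^2\ge1/2$ whenever $|y|<|x|$. Hence the radial derivative of $\sgn(\kappa_j)\psi$ is at most
\[
-\frac{|\kappa_j|}{4\pi|x-x_j|}+|\nabla V_j(x)|,
\]
which is negative if $\delta$ is small.
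\end{proof}

\section{Proof of Theorem \ref{patch}}

For a patch sequence put $\ep_j=(|\kappa_j|/\pi\lambda)^{1/2}$, $\ep=\max_{j\le p}\ep_j$ and $r_j=\ep_j/\ep$. Let $\mu_j=\delta_{r_j}$ for $j\le p$ and $\mu_j=\delta_0$ for $j>p$. These profiles do not depend on $\lambda$.

\begin{lemma}\label{circ}
The members of a patch sequence are nearly circular for large $\lambda$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Fix $j\le p$. Rescale by the factor $\ep$ around the barycenter of $P_j^\lambda$, and call the resulting set $P^\lambda$. These sets have area $\pi r_j^2$ and stay in a fixed disc. Up to an additive constant, $2\pi\psi^\lambda/\kappa_j$ becomes $\Psi^\lambda=\phi^\lambda+q^\lambda$. Here $\phi^\lambda$ is the potential, for the kernel $-\ln|x|$, of the uniform probability measure on $P^\lambda$, and $q^\lambda\to0$ in $C^2_{\rm loc}$. Moreover $P^\lambda=\{\Psi^\lambda>\tau^\lambda\}$ in discs that exhaust the plane.

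Along a subsequence, $I_{P^\lambda}\to\chi$ weakly star, $\Psi^\lambda\to\phi$ in $C^1_{\rm loc}$ and $\tau^\lambda\to\tau$, where $-\Delta\phi=2\chi/r_j^2$. Then $\chi=1$ on $P=\{\phi>\tau\}$ and $\chi=0$ on $\{\phi<\tau\}$. Also $\chi=0$ a.e. on $\{\phi=\tau\}$, since $\phi\in W^{2,2}_{\rm loc}$. Thus $\chi=I_P$.

The bounded open set $P$ is a disc. This is a theorem of Fraenkel \cite{Fr}, and we recall the short argument of \cite{GPSY}. Symmetrizing the kernel gives $\int_Px\cdot\nabla\phi=-|P|/2$, so $\int_P(\phi-\tau)=|P|/4$. Hence the torsion function $w=\frac{|P|}{2\pi}(\phi-\tau)$, which solves $-\Delta w=1$ in $H^1_0(P)$, has integral $|P|^2/8\pi$. The Saint-Venant inequality states that $\int_P w\le|P|^2/8\pi$ for every open set of finite area, with equality only for discs, up to null sets (see \cite{BDV}). As the barycenter of $P$ is $0$, we get $\phi=\phi_{r_j,0}$ and $P=B_{r_j}$.

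It follows that $P^\lambda\supset B_{3r_j/4}$ for large $\lambda$, and so $\Psi^\lambda\to\phi_{r_j,0}$ in $C^2(B_{r_j/2})$. Therefore $\Psi^\lambda$ has a critical point $y^\lambda\to0$, and
\[
\nabla\Psi^\lambda(y^\lambda+x)=\nabla\phi_{r_j,0}(x)+o(1)|x|\quad\text{uniformly for }|x|\le2 .
\]
So the level curves that enclose the areas $\pi r^2$, $0<r\le1$, are polar graphs around $y^\lambda$. The ratio of their largest and smallest radii tends to $1$ uniformly in $r$. They define $u_j\in\mathcal X$ with $\|u_j\|\to0$ and $y^\lambda+A^j_{r_j}=P^\lambda$.

For $j>p$ the rescaled stream function is $-\ln|x|+q^\lambda$ with $q^\lambda\to0$ in $C^2_{\rm loc}$, and the same conclusion about its level curves is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch}]
Part (i) follows from Lemma \ref{circ} and the last assertion of Theorem \ref{reduction}.

For (ii) we may take $\kappa_1=1$. Let $b=1/20$ and
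\[
f(w)=w+\tfrac13w^3-bw^4+\tfrac1{10}w^5 .
\]
For $w=e^{\ii\theta}$ we have $\re f'(w)\ge\frac12+\cos2\theta+\cos^22\theta-4b\ge\frac1{20}$. So $\re f'>0$ on a disc larger than $B_1$, and $f$ is univalent there. Let $D=f(B_1)$. The inverse map is $g(x)=x-\frac13x^3+bx^4+O(x^5)$, and
\[
\begin{aligned}
2\pi h(x,y)&=\ln\Big|\frac{g(x)-g(y)}{(x-y)(1-g(x)\overline{g(y)})}\Big|\\
&=\re\Big(x\bar y-\tfrac13(x^2+xy+y^2)+b(x^3+x^2y+xy^2+y^3)\Big)+O(|x|^4+|y|^4),
\end{aligned}
\]
with a real analytic remainder. Writing $z=a_1+\ii a_2$, we obtain
\[
2\pi\K(z)=2a_2^2+4b\re z^3+O(|z|^4),\qquad2\pi\Sigma_1(z)=\tfrac23-8bz+O(|z|^2).
\]
By Theorem \ref{reduction}(iii) with $\beta(\delta_1)=2$, a critical point of $\K_{\ep,\delta_1}$ near $0$ satisfies
\[
4a_2=O(|z|^2+\ep^4),\qquad12b(a_1^2-a_2^2)+\tfrac{16}3b\,\ep^4=O(|z|^3+\ep^4|z|+\ep^5).
\]
The first relation gives $|a_2|\le C(a_1^2+\ep^4)$. The second then becomes
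\[
12a_1^2+\tfrac{16}3\ep^4=o(a_1^2+\ep^4)\quad\text{as }(z,\ep)\to0,
\]
which is impossible for $\ep>0$. The same computation with $\ep=0$ shows that $0$ is an isolated critical point of $\K$. By Theorem \ref{reduction}(i) and Lemma \ref{circ}, there is no patch sequence at $0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber-Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015).
\bibitem{B} G. R. Burton, Variational problems on classes of rearrangements and multiple configurations for steady vortices, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989).
\bibitem{CGPY} D. Cao, Y. Guo, S. Peng and S. Yan, Local uniqueness for vortex patch problem in incompressible planar steady flow, \emph{J. Math. Pures Appl.} 131 (2019).
\bibitem{CLW} D. Cao, Z. Liu and J. Wei, Regularization of point vortices pairs for the Euler equation in dimension two, \emph{Arch. Ration. Mech. Anal.} 212 (2014).
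\bibitem{CPY} D. Cao, S. Peng and S. Yan, Planar vortex patch problem in incompressible steady flow, \emph{Adv. Math.} 270 (2015).
\bibitem{CW} D. Cao and G. Wang, Existence of steady multiple vortex patches to the vortex-wave system, \emph{Pacific J. Math.} 308 (2020); arXiv:1805.02323.
\bibitem{CW2} D. Cao and G. Wang, Steady vortex patch solutions to the vortex-wave system, arXiv:1803.07429.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, Amer. Math. Soc., 1978.
\bibitem{De} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991).
\bibitem{EM} A. R. Elcrat and K. G. Miller, Rearrangements in steady multiple vortex flows, \emph{Comm. Partial Differential Equations} 20 (1995).
\bibitem{Fr} L. E. Fraenkel, \emph{An Introduction to Maximum Principles and Symmetry in Elliptic Problems}, Cambridge Univ. Press, 2000.
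\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, \emph{Duke Math. J.} 170 (2021).
\bibitem{Li} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.
\bibitem{LWZ} Y. Long, Y. Wang and C. Zeng, Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability, arXiv:1809.06425.
\bibitem{MP} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in \emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange}, North-Holland, 1991.
\bibitem{MS} D. W. Moore and P. G. Saffman, Structure of a line vortex in an imposed strain, in \emph{Aircraft Wake Turbulence and Its Detection}, Plenum, 1971.
\bibitem{Sc} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \emph{Comm. Partial Differential Equations} 20 (1995).
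\bibitem{T} B. Turkington, On steady vortex flow in two dimensions I, II, \emph{Comm. Partial Differential Equations} 8 (1983).
\bibitem{Wan} Y.-H. Wan, Desingularizations of systems of point vortices, \emph{Phys. D} 32 (1988).
\bibitem{W} G. Wang, Stability of two-dimensional steady Euler flows with concentrated vorticity, arXiv:2111.09476.
\bibitem{WZ} G. Wang and B. Zuo, Location of concentrated vortices in planar steady Euler flows, arXiv:2101.06620.
\end{thebibliography}

\end{document}
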